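# Envy-Free Cake Cutting with Extra Cuts: Hardness from PCP for PPAD and a Tight Query Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $\varepsilon$-envy-free division of a cake among $n$ agents with additive valuations, when the allocation may use more than the $n-1$ cuts that suffice for existence. We show that the problem remains hard with linearly many extra cuts. Assuming the PCP-for-PPAD conjecture, whose proof was recently announced, there are constants $\varepsilon,\delta>0$ for which it is PPAD-hard with $\delta n$ extra cuts. Unconditionally, for all large $n$ and small $\varepsilon$, its deterministic Robertson–Webb query complexity is $\Theta(n/\varepsilon)$, both for connected allocations and with $\delta n$ extra cuts. The simple protocol of Brânzei and Nisan is therefore optimal in both parameters. Both results come from one simulation of circuits by cakes, in which each extra cut spoils only a constant number of gates.

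## 1 Introduction

Cake cutting is the basic model for sharing a divisible, heterogeneous resource. The cake is an interval, and each of $n$ agents has an additive valuation of total value 1. An allocation is *$\varepsilon$-envy-free* if no agent prefers another share to her own by more than $\varepsilon$. An exactly envy-free allocation always exists in which each share is one interval [Str80, Woo80]. Such a *connected* allocation uses at most $n-1$ cuts.

**The complexity of connected allocations.** In the Robertson–Webb query model, no finite protocol finds an exact connected solution for $n\ge3$ [Str08]. Brânzei and Nisan [BN22] find an $\varepsilon$-envy-free one with $O(n/\varepsilon)$ queries, by learning every valuation to accuracy $O(\varepsilon)$. They proved a logarithmic lower bound and conjectured an $\Omega(1/\varepsilon)$ bound for four agents. Hollender and Rubinstein [HR23] refuted the conjecture for four agents and asked for lower bounds for larger numbers.

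The closest works to ours are recent. Kawase, Roy and Sanpui [KRS26] prove that the connected problem is PPAD-complete for piecewise-constant valuations, with $\varepsilon$ part of the input. Mackenzie and Suzuki [MS26] treat the complexity of the connected problem for a fixed number of agents.

**Extra cuts.** Insisting on exactly $n-1$ cuts is rarely essential, and enough extra cuts make the problem easy. With $O(n/\varepsilon)$ cuts it can be solved in time polynomial in $n$ and $1/\varepsilon$ [LMMS04]. The same holds for connected shares if $n+1$ intervals that nobody envies may be discarded [ABKR19]. Would one percent more cuts already be enough?

**The PCP-for-PPAD conjecture.** This conjecture of Babichenko, Papadimitriou and Rubinstein [BPR16] asserts that circuit fixed-point problems stay PPAD-hard when a small constant fraction of the gates may fail. OpenAI has announced a proof [Ope26], but we keep it as an explicit hypothesis.

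Deligkas, Fearnley, Hollender and Melissourgos [DFHM26] apply the conjecture to Fisher markets. They build gates from *inverter buyers*, who pay for an input good and spend what is left on an output good. All their gadgets have constant size and degree, and they show that wasted money can spoil only a small fraction of them. We carry this plan over to cakes, with length in place of money and extra pieces in place of waste.

### 1.1 Our Contribution

Our first results concern explicitly given piecewise-constant valuations.

- Assuming PCP-for-PPAD, there are constants $\varepsilon,\delta>0$ such that finding an $\varepsilon$-envy-free allocation with $\delta n$ extra cuts is PPAD-hard. By [LMMS04], the linear order is best possible.
- Without any assumption, the same holds with $n^{1-\gamma}$ extra cuts, for every fixed $\gamma>0$.

Our second main result is unconditional and determines the query complexity.

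- For all $n\ge n_0$ and $\varepsilon\le\varepsilon_0$, every deterministic protocol needs $\Omega(n/\varepsilon)$ queries, even with $\delta n$ extra cuts. This matches the upper bound of [BN22].

So the bound that Brânzei and Nisan conjectured for four agents is true for every sufficiently large number of agents. It also follows that every bounded protocol for exact envy-freeness must sometimes output an allocation with $\Omega(n)$ extra cuts.

We know of no earlier lower bound that matches $O(n/\varepsilon)$ or tolerates linearly many extra cuts. We have not optimized constants: $n_0$ is very large, and we claim nothing for small $n$ or for randomized protocols.

### 1.2 Further related work

Polylogarithmic query bounds are known for three [DQS12], four [HR23] and five [FHLT26] monotone agents. Polynomial lower bounds are known for non-monotone valuations [HR23, HMR26]. Connected allocations with envy about $1/3$ [GHS20] and $1/4$ [BK23] can be found in polynomial time. With disconnected shares, exact envy-freeness has a bounded protocol [AM16], and now one with polynomially many queries [Azi26].

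Tolerating $n^{1-\gamma}$ extra cuts by copying an instance is an idea from consensus halving [FHSZ23]. Our query bound uses monotone expanders [BY13], a separator adversary in the style of [LTT89], a planar embedding of paths in the spirit of [HPV89, CD09], and the averaging technique of [DGP09].

## 2 Preliminaries

### 2.1 Cake cutting

A *division* cuts the cake into intervals of positive length, called *pieces*. Each piece is given to an agent or discarded. Agent $i$ is *content* if she values her whole share at least $v_i(P)-\varepsilon$ for every single piece $P$.

**Definition 1.** An *$(\varepsilon,h)$-division* has at most $n+h$ pieces, and all but at most $h$ agents are content.

Our lower bounds hold for this weak notion. It includes:

- $\varepsilon$-envy-free allocations with $h$ extra cuts;
- connected allocations in which $h$ agents may be arbitrarily envious;
- connected $\varepsilon$-envy-free allocations with $h$ discarded, unenvied intervals.

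A Robertson–Webb query asks an agent either for the value of an interval, or for the leftmost $y$ such that $[x,y]$ has a prescribed value.

### 2.2 Pure-Circuit and the PCP conjecture for PPAD

A Pure-Circuit instance asks for values in $\{0,1,\bot\}$ on a set of nodes. Each node is the output of exactly one gate, and the three nodes of a gate are distinct.

- A NAND gate must output 0 if both inputs are 1, and 1 if some input is 0.
- A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.

**Theorem 2.1** ([DFHM24]; see [DFHM26, Theorem 2.1]). *Pure-Circuit is PPAD-complete, even if each node is an input of exactly one gate.*

**PCP-for-PPAD conjecture.** *For some constant $\delta_c>0$, satisfying all but a $\delta_c$ fraction of the gates of such an instance is PPAD-hard.*

This is equivalent to the formulation for generalized circuits [DFHM26, Theorem 2.2].

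### 2.3 Inverter circuits

**Definition 2.** In an *inverter circuit*, each node $w$ has two input nodes $a,b$, with $a,b,w$ distinct. It also has a function $f_w:\mathbb R\to[0,1]$ that is piecewise linear, non-increasing, $\Lambda$-Lipschitz, and constant on each of $(-\infty,0]$ and $[2,\infty)$. A real assignment $x$ *$\tau$-satisfies* $w$ if
$$|x_w-f_w(x_a+x_b)|\le\tau .$$

The *fan-out* is the largest number of nodes that share an input.

## 3 Technical Overview

**Building an inverter.** Agents come in *types*, which are groups with identical valuations. The value $u_t$ of the favourite piece of type $t$ plays the role of a price. Most agents of a type sit in a private stretch of cake, its *lot*. This keeps $u_t$ near 1, and $u_t$ rises when agents leave the lot.

A gate is a stretch of fixed length. An agent of type $a$ takes length $u_a$ from its front, an agent of type $b$ takes length $u_b$, and the leftover is offered to type $w$. If the leftover is worth more than $u_w$, an agent of type $w$ must take it. If it is worth noticeably less, none can. Counting the agents of type $w$ then forces $u_w$ to match the value of the leftover.

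**Handling extra cuts.** This argument determines the cuts one at a time from left to right, so a single extra piece could disturb everything after it. We show that when this happens, the cuts are instead determined from right to left. We therefore include every gadget in both orientations.

There is a second danger. An agent whose lot is cut into crumbs is content with anything, so her own piece becomes another free cut. As with wasted money in [DFHM26], we bound this effect by an inequality in which the waste appears on both sides.

**The query bound.** The simulation has error $O(\varepsilon)$. One gate can therefore store a table of $\Theta(1/\varepsilon)$ bounded entries, of which a query reveals only $O(1)$. We store a path in an expander in such tables, and arrange that any solution reveals where the path ends. Monotone expanders allow this with Lipschitz gates and no logarithmic loss.

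## 4 Hardness for Cake Cutting from the PCP-for-PPAD Conjecture

**Theorem 4.1.** *Assuming PCP-for-PPAD, there are constants $\varepsilon,\delta>0$ such that finding an $(\varepsilon,\delta n)$-division is PPAD-hard, even if each valuation is piecewise constant with $O(1)$ blocks.*

**Theorem 4.2.** *There is a constant $\varepsilon>0$ such that, for every fixed $\gamma>0$, finding an $(\varepsilon,n^{1-\gamma})$-division is PPAD-hard for the same valuations.*

These theorems, and the result of Section 5, rest on the following simulation.

**Proposition 4.3.** *Fix $\Delta,\Lambda\ge1$. There are constants $C,C',\varepsilon_1>0$ with the following property. From an inverter circuit with node set $V$, fan-out at most $\Delta$ and Lipschitz constant $\Lambda$, one can construct in polynomial time a piecewise-constant cake with $\Theta(|V|)$ agents. For $0<\varepsilon\le\varepsilon_1$, every $(\varepsilon,h)$-division of it yields an assignment that $C'\varepsilon$-satisfies all but at most $Ch$ nodes.*

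### 4.1 Construction of the cake

Set
$$R=12(\Delta+1),\qquad K=100R,\qquad \sigma=1/K .$$
We describe unnormalized measures $\mu_t$ on a long interval, which is rescaled at the end. Each node $w$ gives three types: $w$ itself, a filler type $s_w$, and a spacer type $z_w$.

**Slots.** Let $w$ have inputs $a,b$ and function $f=f_w$. A *slot* of $w$ is an interval of length 4 with the following densities, in local coordinates $y\in[0,4]$. All other densities on it are zero.

| Type | Density |
|---|---|
| $a$ | 1 on $[0,1.2]$ |
| $b$ | 1 on $[0.8,2.2]$ |
| $w$ | $-f'((y-2)/\sigma)$ on $[2,2+2\sigma]$, and 1 on $[2.2,\,3.2+\sigma f(2)]$ |
| $s_w$ | 1 on $[2.6,4]$ |

Integrating gives
$$\mu_w([y,4])=1+\sigma f\big((y-2)/\sigma\big)\qquad(0\le y\le2.2).\tag{1}$$
A *mirrored* slot is the reflection of a slot under $y\mapsto4-y$.

**Sections.** Going through the nodes in any order, we lay down four slots and four mirrored slots for each node $w$. Each is followed by a *spacer*, an interval of length $1.5$ on which $z_w$ has density 1 and all other types have density 0.

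The *section* of $w$ consists of its eight slots and the nine spacers adjacent to them. Consecutive sections share a spacer. For the first section, the left endpoint of the cake stands in for the first spacer.

**Lots and agents.** After the last section, each type gets its own *lot*. This is an open interval of length $K$ on which that type has density 1 and all others have density 0.

Type $w$ has $K+1+d_w$ agents, where $d_w\le8\Delta$ is the number of slots in which $w$ is an input. Each filler or spacer type has $K+1$ agents. The analysis also allows $K+2$, which we use later for padding.

Each type has mass at most $R$ outside its lot, and its number $N_t$ of agents satisfies
$$K<N_t\le K+R-2 .$$
All total masses are at most $2K$, so normalized error $\varepsilon$ becomes unnormalized error at most $\xi:=2K\varepsilon$. We take $\varepsilon_1=1/(4K^2)$, so that $\xi\le1/(2K)$.

**Mapping of solutions.** Fix an $(\varepsilon,h)$-division. Define
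$$u_t=\max_P\mu_t(P)\ \text{ for each type }t,\qquad x_w=(u_w-1)/\sigma\ \text{ for each node }w .$$
From now on, a piece *meets* an interval if they overlap in positive length.

### 4.2 Bounding the waste

A piece is *proper* if it is the only piece of a content agent. If that agent has type $t$, its value to her lies in $[u_t-\xi,u_t]$.

A type is *starved* if $u_t\le\xi$. A piece is *wasted* if it is not proper or its holder has a starved type. A type is *bad* if one of its agents holds no proper piece, or if a wasted piece lies inside its lot. Otherwise it is *good*.

**Lemma 4.4.** *There are at most $16h$ wasted pieces and at most $27h$ bad types.*

*Proof.* Let $r$ be the number of starved types, and let $N=2K$, which bounds every $N_t$. Let $m_0,m_1,m_2$ count the content agents with no piece, one piece, and several pieces. A content agent with no piece has a starved type, so $m_0\le rN$. We have
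$$m_1+m_2\ge n-h-m_0,\qquad m_1+2m_2\le n+h,$$
and hence $m_1\ge n-3h-2m_0$. At most $4h+2m_0$ pieces are therefore not proper, and at most $4h+3rN$ are wasted.

The lot of a starved type meets at least $K/\xi$ pieces, and all but two of them lie inside it. Each piece inside it is wasted. Indeed, if it is proper, its holder either has that type or values it at zero, and in both cases her type is starved. Since $K/\xi-2\ge4N$, we get
$$4rN\le4h+3rN .$$

Thus $rN\le4h$. There are at most $16h$ wasted pieces, and at most $3h+2m_0\le11h$ agents without a proper piece. Each bad type is charged to one of these. ∎

**Lemma 4.5.** *Let $t$ be good. Every piece inside its lot is held by an agent of type $t$. Every piece is worth at most $1.02$ to $t$, and each agent of type $t$ values her piece at least $0.98$.*

*Proof.* A piece inside the lot is not wasted, so its holder values it positively and has type $t$. The lot thus meets at most $N_t+2$ pieces, which gives $u_t\ge K/(K+R)>0.99$. The agents of type $t$ hold disjoint pieces, so $N_t(u_t-\xi)\le K+R$ and $u_t\le1.01+\xi$. Finally, $\xi<0.01$. ∎

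### 4.3 Properties of slots

A section is *clean* if every type with positive density on it is good, and every piece meeting it is held by an agent of a good type.

A spacer is *right-cut* if its closed right half contains a cut, and *left-cut* if its closed left half does. The left endpoint of the cake counts as right-cut. A spacer of a good type has mass $1.5>1.02$, so it is right-cut or left-cut.

**Lemma 4.6.** *Consider a slot of $w$, mirrored or not, in a clean section. Suppose the spacer on its left is right-cut. Then the spacer on its right is also right-cut, and exactly four pieces meet the slot. From left to right, their holders have the following types.*

1. *In an unmirrored slot: $a$; then $b$; then $w$ or $s_w$; then a spacer type.*
2. *In a mirrored slot: $s_w$; then $b$; then $a$; then a spacer type.*

*In case 1 there is a number $W\in[T,T+2\Lambda\xi]$, where $T=1+\sigma f_w(x_a+x_b)$, with the following property. If $w$ holds the third piece, then $u_w\le W+\xi$. If $s_w$ holds it, then $u_w\ge W$.*

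*Proof.* Place the slot at $[0,4]$, so the next spacer is $[4,5.5]$. Let $P_1,P_2,\dots$ be the consecutive pieces, starting with the first that meets the slot, and let $y_i$ be the right endpoint of $P_i$. The piece $P_1$ starts in $[-0.75,0]$.

Each step uses Lemma 4.5 twice. The upper bound $1.02$ limits where a piece ends, and the lower bound $0.98$ identifies its holder. Types that we do not mention value the piece at zero.

*Case 1.*

- Type $a$ forces $y_1\le1.02$. So $P_1$ is worth at most $0.75$ to the spacer type and $0.22$ to $b$. Hence $a$ holds it, and $y_1\in[u_a-\xi,u_a]\subseteq[0.98,1.02]$.
- Type $b$ forces $y_2\le2.04$. So $P_2$ is worth at most $0.22$ to $a$ and $\sigma$ to $w$. Hence $b$ holds it, and $y_2\in[u_a+u_b-2\xi,\,u_a+u_b]\subseteq[1.96,2.04]$.
- Type $s_w$ forces $y_3\le3.62$. The piece $P_3$ is worth at most $0.24$ to $b$, so $w$ or $s_w$ holds it. Neither values $[y_2,3.1]$ as much as $0.98$, so $y_3>3.1$.
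- The next spacer forces $y_4\le5.02$. So $P_4$ is worth at most $0.9$ to $s_w$ and $0.11$ to $w$. Hence the spacer type holds it, and $y_4\ge4.98$. This cut lies in the right half of the spacer.

Let $W=\mu_w([y_2,4])$. The number $(y_2-2)/\sigma$ lies in $[x_a+x_b-2\xi/\sigma,\,x_a+x_b]$, so (1) gives $T\le W\le T+2\Lambda\xi$. If $w$ holds $P_3$, then $u_w-\xi\le\mu_w(P_3)\le W$. If $s_w$ holds it, then $y_3\ge3.58$, so $W=\mu_w(P_3)\le u_w$.

*Case 2.* Now $s_w$ has density 1 on $[0,1.4]$, type $b$ on $[1.8,3.2]$, and type $a$ on $[2.8,4]$. Type $w$ has density 1 on $[0.8-\sigma f(2),1.8]$, and further mass at most $\sigma$ in $[2-2\sigma,2]$.

- Type $s_w$ forces $y_1\le1.02$. So $P_1$ is worth at most $0.75$ to the spacer type and $0.23$ to $w$. Hence $s_w$ holds it, and $y_1\ge0.98$.
- Type $b$ forces $y_2\le2.82$. So $P_2$ is worth at most $0.42$ to $s_w$, $0.83$ to $w$, and $0.02$ to $a$. Hence $b$ holds it, and $y_2\ge2.78$.
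- Type $a$ forces $y_3\le3.84$. The piece $P_3$ is worth at most $0.42$ to $b$. Hence $a$ holds it, and $y_3\ge3.78$.
- The next spacer forces $y_4\le5.02$. The piece $P_4$ is worth at most $0.22$ to $a$. Hence the spacer type holds it, and $y_4\ge4.98$. ∎

By reflection, the lemma also holds from right to left. In that version "left-cut" replaces "right-cut", and mirrored and unmirrored slots exchange roles.

### 4.4 Correctness of the simulation

A clean section is *locked* if its first spacer is right-cut or its last spacer is left-cut. If the first holds, we apply Lemma 4.6 to its slots from left to right. Otherwise we apply it from right to left. Either way, exactly four of the eight slots fall under case 1.

**Lemma 4.7.** *All but $O(h)$ sections are locked.*

*Proof.* Each type has positive density on at most $\Delta+1$ sections, so $O(h)$ sections involve a bad type.

In any other section no piece contains a spacer, so every piece that meets the section has an endpoint in it. A piece therefore meets at most four such sections. By Lemma 4.4, only $O(h)$ pieces fail to be held by an agent of a good type. Hence only $O(h)$ sections are not clean.

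Now let a section be clean but not locked. Its first spacer is not right-cut, while its last spacer is. By Lemma 4.6, being right-cut propagates rightwards through clean sections, starting from the left endpoint of the cake.

So the first clean but unlocked section is preceded by an unclean one, and any two clean but unlocked sections have an unclean one between them. There are therefore no more of them than there are unclean sections. ∎

**Lemma 4.8.** *Suppose the section of $w$ is locked, and so are the sections of all nodes that have $w$ as an input. Then $x$ satisfies $w$ with tolerance $(2\Lambda+1)\xi/\sigma$.*

*Proof.* Let $k\in\{0,\dots,4\}$ be the number of case 1 slots of $w$ whose third piece is held by type $w$. By Lemma 4.6, exactly $d_w+k$ agents of type $w$ hold pieces meeting the slots of these sections. The other $K+1-k$ agents get all their value from the lot.

- If $k=0$, then $(K+1)(u_w-\xi)\le K$, so $u_w<1$.
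- If $k=4$, the lot contains at most $K-3$ pieces and meets at most $K-1$. So $u_w\ge K/(K-1)>1+\sigma$.

Recall that $T=1+\sigma f_w(x_a+x_b)\in[1,1+\sigma]$. If $u_w>T+(2\Lambda+1)\xi$, then Lemma 4.6 gives $k=0$, so $u_w<1$, a contradiction. If $u_w<T$, it gives $k=4$, so $u_w>1+\sigma$, again a contradiction. Hence $0\le u_w-T\le(2\Lambda+1)\xi$. Dividing by $\sigma$ proves the claim. ∎

A section that is not locked affects at most three nodes in Lemma 4.8, namely its own node and that node's two inputs. This proves Proposition 4.3 with $C'=2K^2(2\Lambda+1)$.

### 4.5 Proof of the hardness theorems

Let $\rho_{p,q}$ equal 1 on $(-\infty,p]$, equal 0 on $[q,\infty)$, and be linear in between. Set $\tau=0.05$. We decode a value as 0 if it is at most $0.1$, as 1 if it is at least $0.9$, and as $\bot$ otherwise.

In checking a gate, we assume that its input, output and auxiliary nodes are all $\tau$-satisfied. In particular, their values lie in $[-\tau,1+\tau]$.

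**NAND gates.** The output reads the two inputs and uses $\rho_{1.3,1.7}$. If both inputs decode to 1, their sum is at least $1.8$. If one decodes to 0, their sum is at most $1.15$. The output is correct in both cases.

**PURIFY gates.** For a gate with input $u$ and outputs $v,w$, add two nodes $o$ and $g$.

- Node $o$ reads $u,g$ and uses the zero function.
- Node $g$ reads $u,o$ and uses $\rho_{0,1}$.
- Nodes $v$ and $w$ both read $g,o$. They use $\rho_{0.25,0.4}$ and $\rho_{0.6,0.75}$, respectively.

Put $y=x_g+x_o$. If $x_u\le0.1$, then $y\ge0.75$ and both outputs decode to 0. If $x_u\ge0.9$, then $y\le0.25$ and both decode to 1. In every case, either $y\ge0.4$ and $v$ decodes to 0, or $y\le0.6$ and $w$ decodes to 1.

**Setting the parameters.** The circuit has $\Delta=3$ and $\Lambda=7$. Choose a constant $\varepsilon\le\min(\varepsilon_1,\tau/C')$. Each unsatisfied node affects at most two Pure-Circuit gates, so an $(\varepsilon,\delta n)$-division violates at most $2C\delta n$ gates. Since $n$ is linear in the number of gates, this is at most a $\delta_c$ fraction for a small enough constant $\delta$. Theorem 4.1 follows.

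For Theorem 4.2, take $q$ disjoint copies of the circuit. A polynomially large $q$ gives $Cn^{1-\gamma}<q$. Some copy is then fully satisfied, and Theorem 2.1 applies. ∎

## 5 A Tight Bound on the Query Complexity

**Theorem 5.1.** *There are constants $n_0,\varepsilon_0,\delta,c>0$ such that, for all $n\ge n_0$ and $0<\varepsilon\le\varepsilon_0$, every deterministic protocol that always outputs an $(\varepsilon,\delta n)$-division makes at least $cn/\varepsilon$ Robertson–Webb queries in the worst case.*

Together with the $O(n/\varepsilon)$ protocol of [BN22], this gives $\Theta(n/\varepsilon)$ for every $0\le h\le\delta n$. The proof has four steps. Throughout, $M$ is a large integer, eventually of order $1/\varepsilon$, and $O(\cdot)$ hides absolute constants.

### 5.1 Step 1: Hide a path in an expander

**Theorem 5.2** (Bourgain and Yehudayoff [BY13]). *There are constants $d$ and $c_0\in(0,1]$ such that, for every sufficiently large $M$, there are strictly increasing partial maps $\psi_1,\dots,\psi_d$ on $\{0,\dots,M-1\}$ with $|\bigcup_k\psi_k(A)|\ge(1+c_0)|A|$ whenever $|A|\le M/2$.*

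By doubling $d$, we may assume the family is closed under inverses. Let $H$ be the graph that joins each $u$ to each $\psi_k(u)$.

The hidden object is a simple path in $H$ from 0 to some vertex $e$, where $e=0$ is allowed. Label each step $u\to v$ by some $k$ with $v=\psi_k(u)$, and record $\mathrm{out}(u)=\mathrm{in}(v)=k$. All other entries of the tables $\mathrm{in}$ and $\mathrm{out}$ are 0. A *probe* at a vertex reveals its two entries.

**Lemma 5.3.** *An adversary can answer any sequence of fewer than $c_0M/4$ probes so that at least two endpoints $e$ remain consistent with the answers.*

*Proof.* If $|Z|<c_0M/4$, then $H-Z$ has a component with more than $M/2$ vertices. Otherwise some union of components would have size in $[M/4,M/2]$. It would have at least $c_0M/4$ outside neighbours, all in $Z$, which is impossible.

Let $Z$ be the set of probed vertices and $U$ this large component. Initially $U$ is all of $H$, which is connected by expansion. The adversary maintains a path from 0 whose last vertex, and no other, lies in $U$.

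A new probe shrinks $U$ to some $U'\subseteq U$. The adversary extends the path along a shortest route in $U$ to $U'$, and then answers according to the extended path. An extension changes entries only at vertices of $U$, so earlier answers stay valid. At the end, the path may either stop or take one more step inside $U$. ∎

### 5.2 Step 2: Turn the path into a labelling

Let $L=12M$. Divide $[0,L]^2$ into cells $(i,j)$ of side 12, for $0\le i,j<M$. Let $S(i)$ and $P(j)$ denote the successor and predecessor on the path, with $S(i)=i$ or $P(j)=j$ when there is none.

For each step $u\to v$, send a unit of flow from cell $(u,u)$ vertically to $(u,v)$, and then horizontally to $(v,v)$. Writing $[\cdot]$ for an indicator, the flows across the sides of cell $(i,j)$ are as follows.

| Side | Flow |
|---|---|
| top (upwards) | $[i\le j]-[S(i)\le j]$ |
| bottom (upwards) | $[i<j]-[S(i)<j]$ |
| right (rightwards) | $[P(j)\le i]-[j\le i]$ |
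| left (rightwards) | $[P(j)<i]-[j<i]$ |

The net outflow is $[P(j)=i]-[S(i)=j]$, and no flow crosses the outer boundary.

We now define an angle $\theta\in\mathbb R/\mathbb Z$ on the square.

**Corners.** A cell corner $(X,Y)$ gets angle $1/8$ if $X=Y=0$, $3/8$ if $X>0=Y$, $5/8$ if $X,Y>0$, and $7/8$ if $X=0<Y$.

**Sides.** Traverse a side counterclockwise around a cell. Its *turn* is the change of corner angle, taken in $\{0,\pm1/4\}$, minus the flow leaving the cell through that side. Let $\theta$ change linearly by this amount along the side. Adjacent cells give opposite turns to their common side, so this is well defined.

**Interiors.** The total turn around cell $(i,j)$ is $[i=j=0]$ minus its net outflow. This is zero unless $i=j=e$. In every other cell, lift the boundary angles to $\mathbb R$ and interpolate bilinearly. In the interior of cell $(e,e)$, set $\theta=0$.

Give each integer point two labels. Let $\ell_1=+1$ if $\cos2\pi\theta\ge0$, and $\ell_1=-1$ otherwise. Define $\ell_2$ in the same way from $\sin2\pi\theta$.

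**Lemma 5.4.** *We have $\ell_1=+1$ on $X=0$ and $\ell_1=-1$ on $X=L$, and likewise for $\ell_2$ and $Y$. On each unit grid square outside cell $(e,e)$, one of the two labels is the same at all four corners.*

*Proof.* The first claim follows from the corner angles, since no flow crosses the boundary.

Every turn has absolute value at most $5/4$. So on such a unit square, $\theta$ varies by at most $2\cdot(5/4)/12<1/4$. It passes through at most one multiple of $1/4$, and hence the cosine or the sine keeps its sign. ∎

### 5.3 Step 3: Build a circuit of constant size

A *program* is a sequence of $O(1)$ instructions. Each instruction either adds two earlier values or applies a piecewise-linear, $O(1)$-Lipschitz function to one. All values must be $O(M)$ in absolute value.

A function on the integers with bounded increments is used through its linear interpolation. We extend $\mathrm{in}$ and $\mathrm{out}$ by zero to all integers.

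**Lemma 5.5.** *A program computes the labels of an integer point $(X,Y)$. On all real inputs in $[0,L+1]^2$ its outputs lie in $[-1,1]$. It depends on the path only through instructions that apply $\mathrm{in}$ or $\mathrm{out}$.*

*Proof.* First compute the cell index $i=\min(\lfloor X/12\rfloor,M-1)$ and the offset $X-12i$. Do the same for $Y$ to get $j$. Define
$$\alpha_k(i)=2\,|\{u\in\operatorname{dom}\psi_k:u<i\}|+[i\in\operatorname{dom}\psi_k],$$
$$\beta_k(j)=2\,|\{v\in\operatorname{im}\psi_k:v<j\}|+[j\in\operatorname{im}\psi_k].$$
These functions have increments at most 2. Because $\psi_k$ is strictly increasing:

- if $\mathrm{out}(i)=k\ge1$, then $j-S(i)$ has the sign of $\beta_k(j)-\alpha_k(i)$;
- if $\mathrm{in}(j)=k\ge1$, then $i-P(j)$ has the sign of $\alpha_k(i)-\beta_k(j)$.

So the labels are a fixed function of $O(1)$ bounded integers. These are the two offsets, $\min(i,1)$, $\min(j,1)$, $\mathrm{out}(i)$, $\mathrm{in}(j)$, and the signs of $i-j$ and of each $\alpha_k(i)-\beta_k(j)$. On integers, taking a sign is the same as clipping to $[-1,1]$.

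Combine these integers into one bounded integer by positional notation. For each label, apply a fixed table with values $\pm1$, extended by constants outside its range. ∎

Next we pass to real points. Use a 10-Lipschitz rounding function that equals $\lfloor y\rfloor$ whenever $y$ is at distance at least $1/20$ from $\mathbb Z$.

For $p\in[0,L]^2$, round the five points $p+(m/6,m/6)$, for $m=1,\dots,5$. Run the program of Lemma 5.5 on each, and let $G(p)\in\mathbb R^2$ be the sum of the outputs. Let $F(p)$ be $p+G(p)$ clipped to $[0,L]^2$. Then $F$ is also computed by a program.

**Lemma 5.6.** *Suppose $\|F(p)-p\|_\infty\le0.1$. Then the unit square whose lower-left corner has coordinates $\min(\lfloor p_\nu+1/6\rfloor,L-1)$, for $\nu=1,2$, lies in cell $(e,e)$.*

*Proof.* In each coordinate, at most one of the five samples is within $1/20$ of an integer. So at least three samples round exactly, and they round to corners of this square.

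Suppose the square lies in another cell. By Lemma 5.4 one label is constant on its corners, say $\ell_1=+1$. Then $G_1(p)\ge3-2=1$, which forces $p_1\ge L-0.1$. The square then has a corner with $X=L$, where $\ell_1=-1$. This is a contradiction, and the other three cases are symmetric. ∎

**Lemma 5.7.** *There is an inverter circuit with $O(1)$ nodes and $\Lambda=O(1)$, whose wiring does not depend on $M$ or the path, and a constant $c_1>0$, such that:*

1. *If every node is $(c_1/M)$-satisfied, then $e$ can be read off from two designated nodes. Their functions, and the rule for reading off $e$, do not depend on the path.*
2. *Up to rescaling and clipping, each function that depends on the path is $y\mapsto\mathrm{in}(y)-2dy$ or $y\mapsto\mathrm{out}(y)-2dy$.*

*Proof.* Let $D$ be a large constant multiple of $M$. A node with value $x$ stores the number $D(2x-1)$. Add one node with the zero function and any two other nodes as its inputs. We implement the instructions as follows.

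- A non-increasing function, clipped to $[-D,D]$, takes one node. It reads the operand and the zero node.
- A node with function $\rho_{0,2}$ stores minus the average of its two operands. Following it by $y\mapsto-2y$ gives addition.
- A $\lambda$-Lipschitz function $\varphi$ is the sum of $\varphi(y)-2\lambda y$ and $-(-2\lambda y)$, which use only non-increasing maps. For the two tables we take $\lambda=d$.

We choose $D$ so that this clipping changes no value in an exact computation of $F$, and no table function on $[-1,M]$.

Let the designated nodes be the two that output $F$, with their functions clipped to store values in $[0,L]$. Use these same nodes as the inputs of the program.

Given an assignment that $\tau$-satisfies every node, let $p$ be the pair that they store, clipped to $[0,L]^2$. This moves the pair by $O(\tau M)$. By induction along the $O(1)$ Lipschitz instructions, every stored number is within $O(\tau M)$ of its exact value on input $p$. Hence $\|F(p)-p\|_\infty=O(\tau M)$, and Lemma 5.6 applies when $\tau\le c_1/M$. ∎

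### 5.4 Step 4: Answer the queries

Apply Proposition 4.3 to $q$ disjoint copies of this circuit, each with its own hidden path. The layout and the numbers of agents do not depend on the paths. The only valuations that do are those of types $w$ whose function $f_w$ involves a table.

**Lemma 5.8.** *Each Robertson–Webb query can be answered with at most five probes, all in one copy.*

*Proof.* Let $f_w$ involve the table $\varphi\in\{\mathrm{in},\mathrm{out}\}$. The values $f_w(0)$ and $f_w(2)$ do not depend on the path. So neither does the total mass of $w$, nor its cumulative mass at any point outside its eight windows, which are the intervals $[2,2+2\sigma]$ of its slots and their mirror images.

Inside a window, (1) shows that the cumulative mass is determined by one value of $f_w$, hence by two consecutive entries of $\varphi$. A value query thus needs at most four probes.

A cut query needs one such evaluation and one inversion. If the target falls strictly inside a window's range of cumulative mass, we must solve $\varphi(y)-2dy=\gamma$ for a known $\gamma$. Since $0\le\varphi\le d$, the solution lies in a known interval of length $1/2$, and three probes determine it. Otherwise the inversion needs no probe. ∎

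### 5.5 Completing the proof of Theorem 5.1

Let $n_1$ be the constant number of agents contributed by one copy. For $n\ge n_0:=n_1^2$, take $q=\lfloor n/n_1\rfloor$. Fewer than $n_1\le q$ agents are left over, and we add them to distinct filler types, as Section 4.1 allows.

Set $M=\lfloor c_1/(C'\varepsilon)\rfloor$. Choose $\varepsilon_0\le\varepsilon_1$ small enough for Theorem 5.2 to apply, and set $\delta=1/(4Cn_1)$. Then $C\delta n\le q/2$.

Any division gives a guess for the endpoint of each path, by Lemma 5.7(1). Computing the guesses needs no queries, because the designated types have known valuations. By Proposition 4.3, an $(\varepsilon,\delta n)$-division fully satisfies at least half of the copies, so at least half of its guesses are correct.

Suppose a deterministic protocol always makes fewer than $qc_0M/80$ queries. Answer them using Lemma 5.8, with a separate adversary from Lemma 5.3 for each copy. When a copy reaches $c_0M/4$ probes, freeze its current path.

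There are fewer than $qc_0M/16$ probes in total, so fewer than $q/4$ copies are frozen. In every other copy, complete the path so that its endpoint differs from the guess. The resulting valuations agree with every answer, yet more than three quarters of the guesses are wrong. The output is therefore not an $(\varepsilon,\delta n)$-division.

So every correct protocol makes at least $qc_0M/80=\Omega(n/\varepsilon)$ queries on some input. ∎
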